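\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smooth energy levels with finitely many periodic orbits]{On smooth Tonelli energy levels with finitely many periodic orbits on surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tonelli Lagrangian on a closed orientable surface of positive genus has infinitely many periodic orbits on almost every energy level that projects onto the surface. We show that ``almost every'' cannot be replaced by ``every'', even in the $C^\infty$ category. On the two-torus the Ma\~n\'e critical level can carry exactly four periodic orbits, or any larger finite number. In every higher genus there is a level with at most twelve periodic orbits strictly below the Ma\~n\'e critical value of the abelian cover. The examples are exact magnetic flows with a Finsler kinetic energy.
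\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected orientable surface. A smooth function $L:TM\to\R$ is a \emph{Tonelli Lagrangian} if it is fibrewise superlinear with positive definite fibrewise Hessian. The basic example is $L(q,v)=\frac12|v|_q^2+\vartheta_q(v)$, which describes a charged particle in the exact magnetic field $d\vartheta$. Let $H:T^*M\to\R$ be the dual Hamiltonian. We count periodic orbits as closed trajectories in the energy level $H^{-1}(k)$, so iterates are not counted again.

Three values of the energy play a special role:
\[
e_0(L)\leq c_u(L)\leq c_0(L).
\]
The first is $\max_q\min_pH(q,p)$. Above it, the levels are regular and project onto $M$. The \emph{Ma\~n\'e critical value} $c_u(L)$ is the infimum of the $k$ for which $\int(L+k)\,dt\geq0$ along all contractible loops. The critical value of the abelian cover is
\begin{equation}\label{eq:c0}
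c_0(L)=\inf_{d\eta=0}\ \max_{q\in M}H(q,\eta_q),
\end{equation}
where $\eta$ ranges over closed $1$-forms \cite{CIPP98}. For exact magnetic flows it equals Ta\u\i manov's critical value, up to which the action has periodic local minimizers \cite{CMP04}; see \cite{ABM21} for the Tonelli case.

For $k>c_u(L)$, every non-trivial free homotopy class contains a periodic orbit of energy $k$ \cite{Con06,Abb13}. In positive genus this gives infinitely many periodic orbits. Abbondandolo, Macarini, Mazzucchelli and Paternain \cite{AMMP17} proved that an exact magnetic flow also has infinitely many periodic orbits for almost every $k\in(0,c_u(L))$. Asselle and Benedetti extended this to non-exact oscillating fields at low energy, in higher genus \cite{AB15} and on the torus \cite{AB17}. The sphere is treated in \cite{AABMT17}. Asselle and Mazzucchelli \cite{AM19} proved the result for all Tonelli Lagrangians and almost every $k\in(e_0(L),c_u(L))$. In summary:
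\begin{quote}
\emph{If $M$ has positive genus, then almost every level above $e_0(L)$ carries infinitely many periodic orbits.}
\end{quote}

The exceptional set in these theorems comes from Struwe's monotonicity argument, and the obvious question is whether it is only an artifact of the method. The classical flows with few periodic orbits do not decide this. Katok's examples \cite{Kat73} live on the sphere. The horocycle flow \cite{Hed36} has a non-exact magnetic form, and on a surface a level above $e_0(L)$ of a Tonelli Lagrangian always has at least one periodic orbit \cite{CMP04,ABM21}. The smooth counterexample to the Hamiltonian Seifert conjecture in dimension four \cite{GMPR26} is built with a plug, which does not respect fibrewise convexity.

We show that exceptional levels exist in every positive genus.

\begin{theorem}\label{thm:torus}
For every integer $r\geq4$ there is a $C^\infty$ Tonelli Lagrangian $L$ on $\T^2$ with $e_0(L)<c_u(L)$ whose energy level $c_u(L)$ carries exactly $r$ periodic orbits.
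\end{theorem}

\begin{theorem}\label{thm:genus}
On the closed orientable surface of genus $g\geq2$ there is a $C^\infty$ Tonelli Lagrangian $L$ with
\[
e_0(L)<c_u(L)<c_0(L)
\]
whose energy level $c_u(L)$ carries exactly six periodic orbits if $g$ is even, and exactly twelve if $g$ is odd.
\end{theorem}

In particular, in higher genus an exceptional level can lie in the interior of Ta\u\i manov's range $(e_0(L),c_0(L))$.

\begin{remark}\label{rem:limits}
The theorems fall short of a complete answer in two respects. First, on the exceptional level the flow is the magnetic flow of an exact, hence oscillating, form, but its kinetic energy is Finsler and not Riemannian. Second, the exceptional energy is $c_u(L)$ itself. We do not decide whether a smooth level strictly below $c_u(L)$ can have finitely many periodic orbits. Nor do we settle the existence problem for subcritical levels recalled in \cite{AsBM26}.
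\end{remark}

The proof does not remove the periodic points of the return map. It places them on a stable manifold, so that they no longer correspond to closed trajectories. We start from an explicit integrable level in which hyperbolic periodic orbits running in opposite directions are joined by separatrices. The trajectories through a certain circle $\Gamma$ of a transverse annulus never return. Nevertheless, the logarithmic drifts caused by the hyperbolic orbits cancel, and the return map extends smoothly across $\Gamma$. This extension is a twisting map with infinitely many periodic orbits. By an infinite sequence of small perturbations we arrange that \emph{each of them has a point on $\Gamma$}. The total perturbation is small enough to preserve fibrewise convexity.

The configuration of separatrices is the one in Ta\u\i manov's integrable flow \cite{Tai15} at its critical energy. Integrable magnetic flows with a prescribed return map appear in \cite{AB21}. Cancelling the effect of one trap by an opposite one is the idea of Wilson's plug \cite{Wil66}. Convergent sequences of perturbations that control longer and longer periods are used in \cite{AK70} and \cite{GMPR26}. The gluing of hyperbolic cylinders in higher genus is reminiscent of grafting \cite{Gol87}.

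The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:model} describes the integrable level.
\item Section \ref{sec:hide} constructs maps whose periodic orbits meet a given circle.
\item Section \ref{sec:torus} realizes these maps by convex levels and proves Theorem \ref{thm:torus}.
\item Section \ref{sec:genus} attaches horocycle flows and proves Theorem \ref{thm:genus}.
\end{itemize}

\section{The integrable energy level}\label{sec:model}

We call a smooth hypersurface $\Sigma\subset T^*M$ \emph{convex} if it is a bundle over $M$ of closed convex curves of positive curvature. It suffices to construct such hypersurfaces, since the trajectories on a level depend only on the level.

\begin{lemma}\label{lem:tonelli}
Every convex hypersurface $\Sigma$ is the level $H^{-1}(\frac12)$ of a smooth Tonelli Hamiltonian with $e_0<\frac12$.
\end{lemma}

\begin{proof}
Choose a smooth $1$-form $\vartheta$ whose graph lies inside $\Sigma$. Let $H_1$ be fibrewise $2$-homogeneous about $\vartheta$ and equal to $\frac12$ on $\Sigma$. Off the graph of $\vartheta$ it is smooth, with positive definite fibrewise Hessian. Put $H_2=\frac18+\delta|p-\vartheta|^2$, with $\delta>0$ so small that $H_2\leq\frac18+\frac18H_1$. A regularized maximum $H$ of $H_1$ and $H_2$ equals $H_2$ on $\{H_1\leq\frac1{16}\}$ and $H_1$ on $\{H_1\geq\frac14\}$. It is Tonelli, $H^{-1}(\frac12)=\Sigma$, and $e_0=\frac18$.
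\end{proof}

Near $\Sigma$, this $H$ is the Hamiltonian of a Finsler metric coupled to the magnetic potential $\vartheta$. This justifies the description in Remark \ref{rem:limits}.

Fix $\ell>0$. On the cylinder $\R\times\R/\ell\Z$ we use coordinates $(x,\phi)$ with conjugate momenta $(y,I)$. Let $w:\R\to(-\infty,1]$ be a smooth concave function with $w(0)=1$, and set
\[
a=\sin^2\frac x2,\qquad b=\cos^2\frac x2,\qquad P=aw(I)-bI,\qquad Q=bw(I)+aI.
\]
We define
\[
\Sigma_w:=\big\{P\geq0,\ Q\geq0,\ y=\pm Y_w(x,I)\big\},\qquad Y_w:=\frac{2\sqrt{PQ}}{a^2+b^2}.
\]
On $\Sigma_w$ we have
\begin{equation}\label{eq:bounds}
(a^2+b^2)\,w(I)=aP+bQ\geq0,\qquad -\frac ba\leq I\leq\frac ab .
\end{equation}
So the fibres are compact for $x\notin\pi\Z$. They are compact for all $x$ if $w$ has a positive and a negative zero.

\begin{lemma}\label{lem:convex}
The set $\Sigma_w$ is a smooth hypersurface, and its compact fibres are convex curves of positive curvature.
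\end{lemma}

\begin{proof}
Let primes denote derivatives in $I$. The functions $P$ and $Q$ are concave in $I$, and
\[
PQ'-P'Q=(a^2+b^2)(w-Iw')>0,
\]
because $w-Iw'\geq w(0)$. Thus $P$ and $Q$ have simple zeros and no common zero. Hence $\{P\geq0,\,Q\geq0\}$ is a non-degenerate interval, and $\Sigma_w$ is a union of components of the zero set of
\[
f:=\tfrac14(a^2+b^2)^2y^2-PQ,
\]
on which the fibre derivative of $f$ does not vanish. In the interior of the interval,
\[
\big(\sqrt{PQ}\,\big)''=\frac{P''Q+PQ''}{2\sqrt{PQ}}-\frac{(PQ'-P'Q)^2}{4(PQ)^{3/2}}<0 .
\]
At an endpoint $PQ$ has a simple zero, so the curvature is positive there too.
\end{proof}

We write $\Sigma_1$ and $Y_1$ when $w\equiv1$. This case comes from hyperbolic geometry. On an interval $j\pi<x<(j+1)\pi$ use the coordinate $X:=\log(a/b)\in\R$, with conjugate momentum $p_X$. Since $|dX/dx|=1/\sqrt{ab}$ and $\cosh X=(a^2+b^2)/(2ab)$, the equation of $\Sigma_1$ becomes
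\begin{equation}\label{eq:horo}
p_X^2=\frac{(e^X-I)(e^{-X}+I)}{\cosh^2X}=1-\frac{(I-\sinh X)^2}{\cosh^2X}.
\end{equation}
This is $|p-\sinh X\,d\phi|=1$ for the hyperbolic metric $dX^2+\cosh^2X\,d\phi^2$. The differential of $\sinh X\,d\phi$ is the area form, so the trajectories project to horocycles.

From now on we fix a smooth even convex function $\rho$ with $\rho=0$ on $[-\frac18,\frac18]$ and $\rho'=1$ on $[\frac14,\infty)$. We take
\begin{equation}\label{eq:w}
w:=1-\eps\rho,\qquad \eps>0\ \text{small},\qquad \pi\eps/\ell\notin\Q,
\end{equation}
and denote the zeros of $w$ by $\pm I_*$. The momentum $I$ is a first integral on $\Sigma_w$.

\begin{lemma}\label{lem:dyn}
The trajectories on $\Sigma_w$ are as follows.
\begin{enumerate}[(i)]
\item For $I=0$ there is one closed orbit over each circle $x\in\pi\Z$. On every other trajectory $x$ is monotone and converges, in the two time directions, to consecutive multiples of $\pi$.
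\item For $0<|I|<I_*$, each trajectory projects to a closed curve in the $(x,y)$-plane. It lies over a component of $\{a/b\geq I/w\}$ if $I>0$, and of $\{b/a\geq|I|/w\}$ if $I<0$. During one turn, $\phi$ increases by $4\pi\eps\rho'(I)$.
\item For $I=I_*$ there is just one trajectory over each circle $x\in\pi+2\pi\Z$, and it is closed. The same holds for $I=-I_*$ and $x\in2\pi\Z$.
\end{enumerate}
In particular, no trajectory with $\frac14\leq|I|<I_*$ is closed.
\end{lemma}

\begin{proof}
We use the Hamiltonian flow of $f$, for which $\dot x$ is a positive multiple of $y$. For $I=0$ we have $y=\pm\sin x/(a^2+b^2)$, which gives (i). For $I=I_*$ the condition $P\geq0$ forces $b=0$, and then $y=0$. For $I=-I_*$ the condition $Q\geq0$ forces $a=0$. This gives (iii).

For $0<I<I_*$ we have $Q>0$, and $P$ has simple zeros as a function of $x$. For negative $I$ the roles of $P$ and $Q$ are exchanged. This gives the closed curves in (ii). Along them $d\phi/dx=-\partial y/\partial I$, so $\phi$ increases by $-S'(I)$ per turn, where $S(I)=\oint y\,dx$.

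To compute $S$, put $s=I/w(I)$ and note that $Y_w(x,I)=w(I)Y_1(x,s)$. The curve consists of four symmetric arcs. By \eqref{eq:horo} and the substitution $\zeta=\sinh X$,
\[
S(I)=4w(I)\int_\R\frac{\sqrt{(1-s^2+2s\zeta)_+}}{1+\zeta^2}\,d\zeta .
\]
The numerator is the boundary value of $\operatorname{Re}\sqrt{1-s^2+2sz}$, taken with the principal branch. This function is harmonic in the upper half-plane and grows like $|z|^{1/2}$. By Poisson's formula at $z=i$, the integral equals $\pi\operatorname{Re}(1+is)=\pi$. Thus $S=4\pi w$ and $-S'=4\pi\eps\rho'$. The last assertion follows from \eqref{eq:w}.
\end{proof}

The important point is that the increment in (ii) is smooth across $I=0$, although the time needed for one turn diverges.

\section{Maps whose periodic orbits meet a circle}\label{sec:hide}

Consider the annulus and the circle
\[
\A:=\R/\ell\Z\times(-\tfrac12,\tfrac12),\qquad\Gamma:=\{I=0\},
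\]
with coordinates $(\phi,I)$ and area form $dI\wedge d\phi$. In this section a \emph{Hamiltonian} is a smooth function $K:\R\times\A\to\R$ with compact support in $[0,1]\times\A$. We write $\Phi_K$ for its time-one map and $\|K\|:=\sup_t\|K_t\|_{C^2}$. By concatenation, a composition of such maps is again of this form.

\begin{proposition}\label{prop:hide}
Let $\tau:\R\to\R$ be smooth and equal to two different constants $\tau_-$ and $\tau_+$ on $(-\infty,-\frac14]$ and $[\frac14,\infty)$. Put
\[
T_\eps(\phi,I):=(\phi+\eps\tau(I),I).
\]
Let $\eta>0$ and let $r_0\geq0$ be an integer. For every sufficiently small $\eps>0$ with $\eps\tau_\pm/\ell\notin\Q$, there is a Hamiltonian $K$ with $\|K\|<\eta$ such that $\Phi_K\circ T_\eps$ has exactly $r_0$ periodic orbits disjoint from $\Gamma$.
\end{proposition}

The proof treats one period at a time. The induction rests on the following notions.

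\begin{definition}
Let $F$ be an area-preserving diffeomorphism of $\A$. A \emph{cell of period $m$} is an open set $U$ such that $U,F(U),\dots,F^{m-1}(U)$ are disjoint, $F^m(U)=U$, and there are symplectic coordinates $(\psi,J):U\to\R/\Z\times(J_-,J_+)$ in which
\[
F^m(\psi,J)=(\psi+\omega(J),J).
\]
We also require:
\begin{enumerate}[({C}1)]
\item At each end of $(J_-,J_+)$ the function $\omega$ has a finite limit. This limit is either irrational, or not attained near that end.
\item Every embedded circle that is non-contractible in $U$ separates two points of $\Gamma$ in $\A$.
\end{enumerate}
We say that $F$ is \emph{$n$-clean} if it comes with finitely many cells, with pairwise disjoint orbits, such that the union $\mathcal U$ of these orbits contains no periodic point of period at most $n$, and the set $E$ of periodic points outside $\mathcal U$ is finite.
\end{definition}

By (C1), $\omega$ is bounded and the preimage of each rational number is compact. By (C2), every circle $\{J=\mathrm{const}\}$ meets $\Gamma$ in at least two points.

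\begin{lemma}\label{lem:step}
Let $F$ be $(n-1)$-clean, with sets $\mathcal U$ and $E$. There is a compact $F$-invariant set $B\subset\mathcal U$ with the following property. There are arbitrarily $C^\infty$-small Hamiltonians $K$, supported in $B$, such that $F':=\Phi_K\circ F$ is $n$-clean, with sets $\mathcal U'\subset\mathcal U$ and $E'\supset E$, and every orbit in $E'\setminus E$ meets $\Gamma$.

If $E'\neq E$, we can instead arrange that exactly one orbit in $E'\setminus E$ is disjoint from $\Gamma$.
\end{lemma}

\begin{proof}
A cell whose period does not divide $n$ has no points of period $n$ and is left unchanged. Let $U$ be a cell of period $m$, with $n=mq$. Its points of minimal period $n$ are those where $\omega$ belongs to
\[
D:=\{p/q:\ \gcd(p,q)=1\}.
\]
The set $\omega^{-1}(D)$ is compact. Choose a compact interval $\Delta\subset(J_-,J_+)$ whose interior contains it. Let $B$ be the union, over all such cells, of the orbits of the annuli $\{J\in\Delta\}$. Since $B$ is compact and contains no points of period less than $n$, small perturbations supported in $B$ create none.

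If $\Psi$ is compactly supported in $U$, then replacing $F$ by $\Psi\circ F$ replaces $F^m|_U$ by $\Psi\circ F^m|_U$. So we may work with the return map to $U$. Each of the following modifications is given by an arbitrarily small Hamiltonian supported in $B$.

\medskip
\textbf{Step 1: finitely many resonant circles.} Let $\chi$ be supported in the interior of $\Delta$, equal to $1$ near $\omega^{-1}(D)$, and of integral zero. Replace $\omega$ by $\omega+c\chi$. The change is generated by the compactly supported primitive of $c\chi$. For small $c$, the new function takes values in $D$ only where $\chi$ is locally equal to $1$. By Sard's theorem we can choose $c$ so that all these values are regular.

There are now finitely many circles $C=\{J=J_0\}$ with $\omega(J_0)=p/q\in D$, and $\omega'(J_0)\neq0$ on each. We treat them in disjoint neighborhoods.

\medskip
\textbf{Step 2: two different orbits on $\Gamma$.} Choose distinct points $z_1,z_2\in C\cap\Gamma$. Suppose that they lie on the same orbit. Conjugate the return map by a short-time flow of $(J-J_0)\beta$, where $\beta$ is a bump function at $z_2$ vanishing near $z_1$, and transport the coordinates accordingly. This flow preserves $C$, fixes $z_1$ and moves $z_2$ along $C$. Thus we may assume that
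\[
\psi(z_1)-\psi(z_2)\notin\tfrac1q\Z .
\]

\medskip
\textbf{Step 3: opening the resonance.} Choose a $\frac1q$-periodic Morse function $V(\psi)$ with exactly two critical points per period, located at $\psi(z_1)$ and $\psi(z_2)$. Choose its sign so that $V''(\psi(z_1))\,\omega'(J_0)>0$. Let $N=\{|J-J_0|\leq\sigma\}$ be so thin that $\omega'\neq0$ and $|\omega-p/q|<1/(2q)$ on $N$. Let $\beta(J)$ be supported in the interior of $N$ and equal to $1$ near $J_0$. For small $\delta>0$ put
\[
G_\delta(\psi,J):=\int_{J_0}^J\Big(\omega-\frac pq\Big)\,dJ+\delta\,\beta(J)V(\psi).
\]
Let $\phi_\delta^t$ be its flow, and let $R$ be the rotation by $p/q$, which commutes with it. On $N$ the return map is $R\circ\phi_0^1$. We replace it by $R\circ\phi_\delta^1$. The change $\phi_\delta^1\circ\phi_0^{-1}$ is generated by $(G_\delta-G_0)\circ\phi_\delta^{-t}$, which is small and supported in the interior of $N$.

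For small $\delta$, the derivative $\partial_JG_\delta$ vanishes in $N$ only on $C$. So the phase portrait is that of a pendulum. There are $q$ centers, forming the orbit of $z_1$, and $q$ saddles, forming the orbit of $z_2$. The separatrices bound a closed chain of $q$ open discs, which $R$ permutes cyclically. Each punctured disc is foliated by closed flow lines around its center. On the two sides of the chain, the flow lines are graphs over $\psi$.

All these closed flow lines have period $T>q$. For the graphs this holds because $|\dot\psi|<1/q$. The discs lie in $\{\beta=1\}$, where the vector field has Lipschitz constant $\Lambda=O(\sqrt\delta)$ for the norm $|\psi|+|J|/\sqrt\delta$. The velocity $v$ of a closed flow line there has mean zero and satisfies $|\dot v|\leq\Lambda|v|$. Hence $T\geq1/\Lambda>q$ for small $\delta$.

The $n$-th iterate of the new map is $\phi_\delta^q$ on $N$, so its fixed points in $N$ are the centers and the saddles. The open separatrices contain no periodic points. We add the orbits of $z_1$ and $z_2$ to $E$. Both meet $\Gamma$.

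\medskip
\textbf{Step 4: the new cells.} Remove the closed chains of discs from $U$. The remaining annuli are the new cells of period $m$. In addition, for each chain, the disc containing $z_1$, punctured at $z_1$, is a new cell of period $n$.

Each of these sets is fibred by circles invariant under its return map. As this map preserves area, it has the required form in action-angle coordinates. Near the chain, the rotation number on an annulus is $p/q\pm1/T$, and on a punctured disc it is $\pm q/T$. In both cases $T\to\infty$ at the separatrices. At the center the rotation number tends to
\[
\pm\frac q{2\pi}\sqrt{\delta\,\omega'(J_0)V''(\psi(z_1))},
\]
and we choose $\delta$ so that this is irrational. Near the old ends nothing has changed. This proves (C1).

A non-contractible circle in one of the new annuli is non-contractible in $U$, so (C2) is inherited. A non-contractible circle in a punctured disc bounds a disc containing $z_1\in\Gamma$. This disc cannot contain all of $\Gamma$, which is non-contractible in $\A$. So (C2) holds here too, and the new map is $n$-clean.

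\medskip
\textbf{Step 5: releasing one orbit.} Suppose that $E'\neq E$, and pick one of the new saddle orbits. Let $h$ be a small Hamiltonian diffeomorphism that moves off $\Gamma$ those points of the orbit which lie on $\Gamma$. We take it supported in small discs around these points, contained in $B$ and disjoint from the rest of $E'$. Conjugate $F'$ and its cells by $h$. Since $h$ preserves the old cells and fixes the centers, the verification of (C2) in Step 4 still applies. Now exactly one new orbit is disjoint from $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hide}]
Fix a compactly supported Hamiltonian diffeomorphism $h$ of $\A$, independent of $\eps$, that sends a point of $\{I>\frac13\}$ and a point of $\{I<-\frac13\}$ into $\Gamma$. Put $F_0:=h\circ T_\eps\circ h^{-1}$. This map is $0$-clean, with the single cell $h(\{|I|<\frac13\})$ and $E_0=\varnothing$.

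Let $Z(I)$ be a primitive of $\tau$. The isotopy $hT_{t\eps}h^{-1}T_{t\eps}^{-1}$ is generated by
\[
\eps\big(Z\circ h^{-1}-Z\circ hT_{t\eps}^{-1}h^{-1}\big).
\]
This function has compact support in $\A$ and is $O(\eps)$ in $C^2$. After reparametrizing time, $F_0=\Phi_{K_0}\circ T_\eps$ with $K_0$ supported in $t\in[0,\frac12]$. For small $\eps$ we have $\|K_0\|<\eta/2$.

Lemma \ref{lem:step} gives inductively $n$-clean maps $F_n=\Phi_{K_n}\circ F_{n-1}$, with sets $\mathcal U_n$ and $E_n$. We reparametrize $K_n$ to be supported in $1-2^{-n}\leq t\leq1-2^{-n-1}$. We choose it so small that:
\begin{enumerate}[(a)]
\item its $C^{n+2}$-norm in all variables is less than $2^{-n-1}\eta$;
\item for all $z\in\A$ and $1\leq j<n$,
\[
\operatorname{dist}(F_n^jz,z)\geq(1-2^{-n})\operatorname{dist}(F_{n-1}^jz,z).
\]
\end{enumerate}
Condition (b) can be achieved because the two maps preserve $B$ and agree outside it, while on $B$ the right-hand side has a positive minimum.

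We claim that $E_n\neq E_{n-1}$ for infinitely many $n$. At every stage there is a cell on which $\omega$ has different limits at the two ends: either the initial cell or a punctured disc. If no further orbits were added, only Step 1 would modify this cell, and the limits would stay the same. A fixed rational number between them would then be attained at all later stages. This contradicts $n$-cleanness for large $n$, and proves the claim. We apply the last assertion of Lemma \ref{lem:step} at the first $r_0$ stages with $E_n\neq E_{n-1}$, and at no others.

By (a), $K:=\sum_{n\geq0}K_n$ is a smooth Hamiltonian with $\|K\|<\eta$. The maps $F_n$ converge uniformly to $F:=\Phi_K\circ T_\eps$. All perturbations after the $n$-th are supported in $\mathcal U_n$, so $F=F_n$ on $E_n$. Conversely, suppose that $F^jz=z$. By (b),
\[
0=\operatorname{dist}(F^jz,z)\geq\prod_{n>j}(1-2^{-n})\cdot\operatorname{dist}(F_j^jz,z).
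\]
Thus $F_j^jz=z$, and $z\in E_j$ because $F_j$ is $j$-clean. The periodic orbits of $F$ are therefore exactly the orbits in $\bigcup_nE_n$, and exactly $r_0$ of them miss $\Gamma$.
\end{proof}

\section{The convex perturbation and the proof of Theorem \ref{thm:torus}}\label{sec:torus}

For small $\eps$, the functions $P$ and $Q$ are positive on $\{\frac32\leq x\leq\frac\pi2,\ |I|\leq\frac12\}$. We call the part of $\Sigma_w$ where $\frac32\leq x\leq\frac\pi2$, $|I|<\frac12$ and $y>0$ the \emph{box}. Every trajectory crosses the box with $x$ increasing. We identify its exit face
\[
\mathcal S:=\Sigma_w\cap\{x=\tfrac\pi2,\ |I|<\tfrac12,\ y>0\}
\]
with $\A$ by means of $(\phi,I)$, and likewise the other slices $\{x=\mathrm{const}\}$ of the box.

\begin{lemma}\label{lem:kick}
There is $\eta>0$, independent of small $\eps$, with the following property. For every Hamiltonian $K$ with $\|K\|<\eta$ we can modify $\Sigma_w$ inside the box so that:
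\begin{enumerate}[(i)]
\item the fibres remain convex curves of positive curvature that enclose $(y,I)=(0,0)$;
\item the transition map from the entrance face to $\mathcal S$ is composed on the left with $\Phi_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a graph $y=Y_w-W(x,\phi,I)$, the trajectories solve Hamilton's equations in $(\phi,I)$ with time $x$ and Hamiltonian $-Y_w+W$. Let $\Theta_x:\A\to\A$ be the unperturbed transition map from $x$ to $\frac\pi2$. It is a shear preserving $I$. Put $\lambda=(\frac\pi2-\frac32)^{-1}$ and
\[
W(x,\cdot):=\lambda\,K_{\lambda(x-3/2)}\circ\Theta_x .
\]
This function extends smoothly by zero. If $z(x)$ is a perturbed trajectory, then $\Theta_x(z(x))$ follows the flow of $W(x,\cdot)\circ\Theta_x^{-1}$. This gives (ii).

As $\eps\to0$, the function $Y_w$ converges smoothly to $Y_1$ on the closure of the box. So $Y_w$ and $-\partial_I^2Y_w$ have uniform positive lower bounds there, and $\Theta_x$ is uniformly bounded in $C^2$. For small $\eta$, the function $Y_w-W$ is therefore positive and has negative second derivative in $I$. This gives (i).
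\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The hypersurface $\Sigma_w$ is $2\pi$-periodic in $x$, so it descends to the cotangent bundle of $\T^2=\R/2\pi\Z\times\R/\ell\Z$. Apply Proposition \ref{prop:hide} with $\tau=4\pi\rho'$, $r_0=r-4$ and the constant $\eta$ of Lemma \ref{lem:kick}. Let $\Sigma$ be the resulting modification of $\Sigma_w$, and let $L$ be the Lagrangian given by Lemma \ref{lem:tonelli}.

Consider a trajectory starting on $\mathcal S$. If it starts on $\Gamma$, then by Lemma \ref{lem:dyn}(i) it converges to the closed orbit over $x=\pi$ and never returns. Otherwise it makes one turn as in Lemma \ref{lem:dyn}(ii), ending with one passage through the box. The first return map is therefore defined exactly on $\A\setminus\Gamma$, where it equals $\Phi_K\circ T_\eps$. The closed orbits meeting $\mathcal S$ correspond bijectively to the periodic orbits of this map that are disjoint from $\Gamma$. There are $r-4$ of them.

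A closed orbit that misses $\mathcal S$ misses the box, so it is an orbit of $\Sigma_w$. It cannot have $0<|I|<\frac12$, since all such trajectories meet $\mathcal S$. By Lemma \ref{lem:dyn} it is one of the two closed orbits with $I=0$ or one of the two with $I=\pm I_*$. These four orbits do miss the box. The total is $r$.

It remains to identify the energy. Every level above $c_u(L)$ has infinitely many periodic orbits, so $\frac12\leq c_u(L)$. The zero section lies in $\{H\leq\frac12\}$, so $c_u(L)\leq c_0(L)\leq\frac12$ by \eqref{eq:c0}.
\end{proof}

\section{Horocycle flows and the proof of Theorem \ref{thm:genus}}\label{sec:genus}

We now cut the periodic model open and close its two ends with horocycle flows.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
We divide the argument into four steps.

\medskip
\textbf{Step 1: the surface and the level.} Let $\nu=1$ if $g$ is even and $\nu=2$ if $g$ is odd. Let $N$ be a complete oriented hyperbolic surface of genus $(g+1-\nu)/2$ with $\nu$ funnels and no cusps, whose boundary geodesics have length $\ell$. For small $\ell$, the collar lemma \cite{Bus92} gives disjoint ends
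\[
\{X<3\}\times\R/\ell\Z,\qquad\text{with metric }dX^2+\cosh^2X\,d\phi^2 .
\]
Here $\{X<0\}$ is the funnel, and the area form is $\cosh X\,dX\wedge d\phi$. Define $\kappa<0$ by
\begin{equation}\label{eq:kappa}
\nu\kappa\ell=-\operatorname{area}(N_0),
\end{equation}
where $N_0$ is the complement of the funnels. Since $-\partial_\phi$ orients $\partial N_0$, this is Stokes' condition for the area form to have a primitive $\theta$ equal to $(\sinh X+\kappa)\,d\phi$ on the ends. Fix such a $\theta$. The trajectories on
\[
\Sigma_N:=\{|p-\theta|=1\}
\]
project to horocycles. None of them is closed, because the Fuchsian group of $N$ has no parabolic elements.

Write each end as $-x_*<x<0$, where $X=\log\tan^2(x/2)$ and $x_*<\pi$. Take a second copy $N'$ of $N$, with its ends written as $2\pi<x<2\pi+x_*$. Join corresponding ends by the cylinders $0\leq x\leq2\pi$, which we call \emph{bridges}. The result is a closed orientable surface $M$ of genus $g$. It has an involution $\iota$ that exchanges $N$ and $N'$ and is given by $(x,\phi)\mapsto(2\pi-x,\phi)$ on the \emph{necks} $-x_*<x<2\pi+x_*$.

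On each neck write $p=y\,dx+(I+\kappa)\,d\phi$. The shift by the closed form $\kappa\,d\phi$ does not affect the trajectories. By \eqref{eq:horo}, $\Sigma_N=\Sigma_1$ over the ends. Let $w_-(I):=w(\min\{I,0\})$, which is smooth and concave. Define $\Sigma^0\subset T^*M$ to be
\begin{itemize}
\item $\Sigma_w$ over the bridges;
\item $\Sigma_{w_-}$ over the ends of $N$ and $N'$;
\item $\Sigma_N$ over the rest of $N$, and its copy over the rest of $N'$.
\end{itemize}
These pieces fit together by \eqref{eq:bounds}. Indeed, where $a/b<\frac18$ the fibres lie in $\{I<\frac18\}$, on which $w=w_-$. Where $a/b>8$, that is where $X>\log8$, they lie in $\{I>-\frac18\}$, on which $w_-=1$. Note that $\log8<3$. By Lemma \ref{lem:convex}, $\Sigma^0$ is convex. It is invariant under the cotangent lift of $\iota$, which we also denote by $\iota$.

\medskip
\textbf{Step 2: trajectories entering $N$.} Let $\mathcal Z\subset\Sigma_N$ be the set of points over the ends with $I\leq-\frac18$. The momentum $I$ is conserved over the ends, and $X\leq\log8$ on $\mathcal Z$. So $\mathcal Z$ is invariant under the horocycle flow. Its complement $\Sigma_N\setminus\mathcal Z$ is thus invariant as well, and it is contained in $\Sigma^0$.

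A trajectory of $\Sigma^0$ that crosses $x=0$ has $I<0$. We claim that it returns to the same bridge exactly as in the model $\Sigma_w$. If $I\leq-\frac18$, it stays in the neck by Lemma \ref{lem:dyn}(ii), and the claim is clear. If $-\frac18<I<0$, it follows a horocycle in $\Sigma_N\setminus\mathcal Z$. Lift this horocycle to the cylindrical cover of $N$ associated with the end. That cover is the hyperbolic cylinder $-\pi<x<0$ of \eqref{eq:horo}, so the lift is a trajectory of $\Sigma_1$. For these values of $I$, $\Sigma_1$ coincides with $\Sigma_w$, and the claim follows.

No closed orbit of $\Sigma^0$ lies entirely over $N$. Such an orbit would either be a closed horocycle, or have $I\leq-\frac18$ over an end and hence reach $x=0$. The same statements hold for $N'$.

\medskip
\textbf{Step 3: counting the periodic orbits.} In each bridge consider the two annuli $\mathcal S$ and $\iota(\mathcal S)$. The second is located at $x=\frac{3\pi}2$, $y<0$. We identify both with $\A$.

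A trajectory of $\Sigma^0$ starting on one of them with $I>0$ circles around $x=\pi$. It reaches the other annulus after half a turn, during which $\phi$ increases by $2\pi\eps\rho'(I)$, by symmetry. A trajectory starting with $I<0$ circles around $x=0$ or $x=2\pi$. By Step 2 it returns to the same annulus after a full turn, during which $\phi$ increases by $4\pi\eps\rho'(I)$. In both cases the next intersection with $\mathcal S\cup\iota(\mathcal S)$ is given by $T_\eps$, where
\[
\tau:=2\pi\rho'\ \text{ on }\{I\geq0\},\qquad\tau:=4\pi\rho'\ \text{ on }\{I\leq0\}.
\]
This function is smooth, since $\rho$ vanishes near $0$.

Apply Proposition \ref{prop:hide} with this $\tau$, with $r_0=0$, and with $\eta$ from Lemma \ref{lem:kick}. In every bridge, perform the modification of that lemma in the box, and its mirror image in the image of the box under $\iota$. Call the result $\Sigma$. The next intersection with $\mathcal S\cup\iota(\mathcal S)$ is now given by $\Phi_K\circ T_\eps$ on $\A\setminus\Gamma$, and points of $\Gamma$ never return. A closed orbit meeting these annuli would give a periodic orbit of $\Phi_K\circ T_\eps$ disjoint from $\Gamma$. There is none.

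Every closed orbit of $\Sigma$ therefore misses the boxes and is a closed orbit of $\Sigma^0$. By Step 2 it passes over a bridge. There it cannot have $0<|I|<\frac12$, since it would then meet one of the annuli. By Lemma \ref{lem:dyn}, each bridge contributes exactly six closed orbits:
\begin{itemize}
\item three with $I=0$, over $x=0,\pi,2\pi$;
\item two with $I=-I_*$, over $x=0,2\pi$;
\item one with $I=I_*$, over $x=\pi$.
\end{itemize}
The total is $6\nu$.

\medskip
\textbf{Step 4: the critical values.} Let $L$ and $H$ be given by Lemma \ref{lem:tonelli}. As on the torus, $e_0(L)<\frac12\leq c_u(L)$.

To prove $c_u(L)\leq\frac12$, we construct a continuous closed $1$-form on the universal cover of $M$ with graph in $\{H\leq\frac12\}$. Over the bridges we take $\kappa\,d\phi$, that is $y=I=0$. Each component of the preimage of $N$ or $N'$ is a hyperbolic plane. On it, choose a point of the limit set and take the horocycles based at that point. They form an invariant graph in the lift of $\Sigma_N$. An invariant surface in a three-dimensional energy level is Lagrangian, so this is the graph of a closed form.

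A horocycle with $I<0$ over an end escapes through the funnel with $\phi$ convergent, so its base point is not in the limit set. Hence $I\geq0$ on our graph over the ends, and the graph lies in the lift of $\Sigma$. Moreover $0\leq I\leq a/b$, so $(y,I)\to(0,0)$ uniformly as we approach a bridge. The pieces thus form a continuous closed form $du$, with $u$ of class $C^1$ and $H(du)\leq\frac12$. Then $L(q,v)+\frac12\geq du(v)$ on the universal cover, and contractible loops have non-negative action. Therefore $c_u(L)=\frac12$.

Finally, consider the $\nu$ closed orbits with $x=0$ and $I=0$. On them $\partial_If=1$, so they run in the direction of $\partial_\phi$, and their sum is null-homologous. Let $T$ be their total period. By \eqref{eq:kappa}, their total action is
\[
\int\big(L+\tfrac12\big)\,dt=\int p\,dq=\nu\kappa\ell=-\operatorname{area}(N_0).
\]
For every closed $1$-form $\eta$ on $M$, the Fenchel inequality gives
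\[
0=\int\eta\leq-\operatorname{area}(N_0)+T\Big(\max_qH(q,\eta_q)-\tfrac12\Big).
\]
By \eqref{eq:c0}, $c_0(L)\geq\frac12+\operatorname{area}(N_0)/T>c_u(L)$.
\end{proof}

\end{document}
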